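\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Ks}{\mathcal{K}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\med}{median}

\title{Envy-Free Cake-Cutting for Six Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Envy-free cake-cutting asks for a division of the interval $[0,1]$ among $n$ agents in which nobody prefers the share of somebody else. We consider the version where every share is an interval and envy up to $\eps$ is tolerated. Hollender and Rubinstein showed that $\poly(\log(1/\eps))$ queries suffice for four agents with monotone valuations. Recent work extends this to five agents and rules it out for seven or more. The case of six agents was left open, even for additive valuations.

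We settle this case with a deterministic algorithm for six monotone Lipschitz agents that uses $O(\log^3(1/\eps))$ value queries and runs in polynomial time. The same query bound holds for arbitrary additive valuations in the Robertson-Webb model. Hence, for a fixed number $n$ of agents, polylogarithmic query complexity is achievable if and only if $n\le 6$.
\end{abstract}

\section{Introduction}

Cake-cutting, which goes back to Steinhaus~\cite{Ste48}, models the division of a resource such as land or time among people who disagree about the worth of its parts. The resource is the interval $[0,1]$, and each of $n$ agents has a valuation over its subintervals. An allocation is \emph{connected} if every agent receives one interval. It is \emph{envy-free} if every agent finds her own interval at least as good as each of the others.

Connected envy-free allocations exist under very weak assumptions~\cite{Str80,Woo80,Su99}, but the topological proofs do not say how to find one quickly. With three or more agents no finite protocol finds an exact solution~\cite{Str08}. One therefore asks for an \emph{$\eps$-envy-free} allocation, where envy of at most $\eps$ is allowed. For fixed $n$, exhaustive search takes $\poly(1/\eps)$ queries, and an algorithm is considered efficient if it takes only $\poly(\log(1/\eps))$.

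For \emph{monotone} valuations, under which enlarging a piece never lowers its value, efficient algorithms were given for three agents by Deng, Qi and Saberi~\cite{DQS12} and for four agents by Hollender and Rubinstein~\cite{HR25}. The latter asked what happens for more agents. Mackenzie and Suzuki~\cite{MS26}, and independently Filos-Ratsikas, Hollender, Latifian and Tyrovolas~\cite{FHLT26}, have now handled five agents with $O(\log^3(1/\eps))$ value queries. Mackenzie and Suzuki also proved that for every fixed $n\ge7$, $\Omega(\eps^{-1/3})$ Robertson-Webb queries are necessary, even for additive valuations with bounded densities. They left $n=6$ open. For six additive agents the known bounds were $\Omega(\log(1/\eps))$ and $O(1/\eps)$~\cite{BN22}.

\paragraph*{Our contribution.}
We show that six agents lie on the easy side. For monotone $1$-Lipschitz valuations we find a connected $\eps$-envy-free allocation with $O(\log^3(1/\eps))$ value queries, which is the bound of~\cite{HR25} for four agents. The algorithm is deterministic and runs in polynomial time (Theorem~\ref{thm:main}). It can also be run with $O(\log^3(1/\eps))$ Robertson-Webb queries on additive valuations with no Lipschitz bound (Theorem~\ref{thm:RW}). Together with the results quoted above, this gives a complete dichotomy.

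\begin{corollary}
Fix $n$. Connected $\eps$-envy-free allocations can be found with $\poly(\log(1/\eps))$ queries if and only if $n\le6$. This holds both for monotone $1$-Lipschitz valuations with value queries and for additive valuations with Robertson-Webb queries.
\end{corollary}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\small
\begin{tabular}{|r|c|c|c|c|c|}
\hline
 & $n=3$ & $n=4$ & $n=5$ & $n=6$ & $n\ge7$\\ \hline
monotone, value queries & $O(\Lambda^2)$ & $O(\Lambda^3)$ & $O(\Lambda^3)$ & $\boldsymbol{O(\Lambda^3)}$ & $\Omega(\eps^{-1/3})$\\ \hline
additive, Robertson-Webb & $\Theta(\Lambda)$ & $\Theta(\Lambda)$ & $O(\Lambda^2)$ & $\boldsymbol{O(\Lambda^3)}$ & $\Omega(\eps^{-1/3})$\\ \hline
monotone, running time & P & P & P & \textbf{P} & UEOPL-hard\\ \hline
\end{tabular}
\caption{Complexity of connected $\eps$-envy-free cake-cutting, with $\Lambda=\log(1/\eps)$. The column $n=6$ is new. The other entries are from~\cite{DQS12,BN22,HR25,MS26,FHLT26}.}
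\label{tab}
\end{table}

\paragraph*{Open problems and future directions.}
Table~\ref{tab} shows the resulting picture. Some questions remain.
\begin{itemize}
\item What is the right power of $\log(1/\eps)$ for five and six agents?
\item Our algorithm computes fixed point indices. This needs no queries and takes polynomial time, but the polynomial has a large degree. Is there an elementary algorithm for six agents?
\item The problem is PPAD-complete for $n\ge13$~\cite{MS26}. Is it PPAD-complete for $n=7$?
\end{itemize}

\paragraph*{Further related work.}
Without monotonicity the problem is hard for four agents~\cite{HR25} and even for three~\cite{HMR26}. When $n$ is part of the input, it is PPAD-complete for explicitly given additive valuations~\cite{KRS26}.

We use several ideas from earlier work. The distinction between public and private pieces, including these names, comes from the five-agent algorithm of~\cite{MS26}. Fixing one cut so that four pieces have a single free endpoint, and then enumerating indifference graphs, is the approach of~\cite{FHLT26}. Medians of indifference points and our preprocessing come from~\cite{HR25}, and the rounding of values from~\cite{MS26}. Prescribing a non-uniform fractional demand in order to strengthen Hall's condition is familiar from the secretive-agent and leaving-agent theorems~\cite{Woo80,AFP18,MeS19}. Bisection guided by a planar winding number appears in~\cite{DQS12,IM21,MS26}. The new ingredients are the three described next.

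\section{Technical Overview}

A division into six pieces $P_1,\dots,P_6$ has cuts $x_1\le\dots\le x_5$. We call $x_4$ its \emph{level}. The pieces $P_1,P_4,P_5,P_6$ are \emph{public}, and $P_2,P_3$ are \emph{private}. At a fixed level each public piece has only one free endpoint. Any two versions of it are therefore nested, and monotonicity tells us how every agent ranks them. The private pieces can slide sideways, and monotonicity says nothing about a piece that slides. We would like to do binary search on the level.

\subsection{Restricting the set of solutions}
We look only for envy-free divisions with some additional ties, which we call \emph{standard}. They come from the fixed points of a map whose tie-breaking rule depends on the division itself. The rule is chosen so that standard divisions are of two kinds. The \emph{regular} ones are rigid: at a given level a bounded number of candidates accounts for all of them. In an \emph{exceptional} one, the agents split into two triples, each attached to two public pieces.

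\subsection{Binary search without uniqueness}
The valuation profiles consistent with the queries made so far form a convex set. Suppose that the queries separate the standard divisions into several groups, simultaneously for all consistent profiles. Then each group has a fixed point index, which by convexity is the same for all these profiles. The algorithm can compute it from any one of them and continue in a group of nonzero index. So it is enough to show how queries can separate solutions.

\subsection{Technical highlight: cutting around the exceptional curve}
The exceptional divisions of a given split lie on a curve $c(t)$. This curve may cross a level $m$ a huge number of times, so we cannot check all the crossings. Instead we extend the parameter $t$ to a continuous \emph{height} function on all standard divisions at nearby levels, regular ones included. Any single height can be checked efficiently. We then enclose the crossings in a bounded number of boxes, in the coordinates level and height, whose boundaries can be checked. If a box carries nonzero index, we finish by binary search on the height. Otherwise we discard the boxes, and what remains is separated by the level $m$.

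\section{Preliminaries}

Agent $i$ has a continuous valuation $v_i:[0,1]^2\to[0,1]$. Here $v_i(a,b)$ is her value for $[a,b]$, and it is $0$ if $b\le a$. The valuation is \emph{monotone} if $[a,b]\subseteq[a',b']$ implies $v_i(a,b)\le v_i(a',b')$. It is \emph{$L$-Lipschitz} if $|v_i(a,b)-v_i(a',b')|\le L(|a-a'|+|b-b'|)$. Dividing valuations and $\eps$ by $L$ reduces to the case $L=1$. From now on $n=6$, and ``bounded'' means bounded by an absolute constant.

\paragraph*{Envy-freeness.}
A \emph{division} is a vector $x\in\R^5$ with $0=x_0\le x_1\le\dots\le x_5\le x_6=1$. Its pieces are $P_j=[x_{j-1},x_j]$. It is \emph{$\eps$-envy-free} if the pieces can be matched to the agents so that nobody values another piece more than $\eps$ above her own. For $\eps=0$ we say \emph{envy-free}. An agent is a \emph{fan} of $P_j$ if she values no piece more than $P_j$.

\paragraph*{Query and computational complexity.}
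A \emph{value query} returns $v_i(a,b)$. In the query model all other computation is free. In the computational model the input contains polynomial-time procedures for the valuations, and $\eps$ is written in binary. The Robertson-Webb model is described in Section~\ref{sec:RW}.

\paragraph*{Tame profiles.}
Fix an integer $N\ge2$. A function $v:\R^2\to\R$ is \emph{tame} if
\begin{itemize}
\item $v(a,a)=0$ for all $a$;
\item its difference quotients in the second variable lie in $[1/N,2]$;
\item its difference quotients in the first variable lie in $[-2,-1/N]$.
\end{itemize}
Endpoints may thus lie outside the cake or in the wrong order, and reversed intervals have negative value. This ensures that all equations below have solutions. Let $\V$ be the convex set of profiles of six tame functions, with the topology of uniform convergence on compact sets.

A function on $\R$ \emph{rises} if its difference quotients lie between two positive constants, and \emph{falls} if its negative rises. Such a function has exactly one zero. Rising is preserved by composition, inversion, maxima, minima, medians, and adding a nondecreasing Lipschitz function. If $h(x,y)$ falls in $x$ and rises in $y$, with uniform constants, then its zero $y(x)$ rises. An interval $[a,b]$ that depends on a parameter \emph{grows} if $-a$ and $b$ are nondecreasing and Lipschitz and at least one of them rises. Its value to every agent then rises. \emph{Shrinking} is defined symmetrically.

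\paragraph*{Depth.}
The following notion counts nested binary searches. A function is \emph{basic}, or has \emph{depth $0$}, if it is formed by a bounded number of operations $+,-,\max,\min$ from its arguments, the constant $1$, and values $v_i(a,b)$ in which each of $a,b$ is an argument, $0$ or $1$. A function has \emph{depth $d\ge1$} if it is a composition of a bounded number of basic functions and functions
\[
x\mapsto\text{the zero of }h(x,\cdot),
\]
where $h$ has depth $d-1$ and $h(x,\cdot)$ rises or falls for every profile in $\V$. All these functions are jointly continuous in the profile and the arguments.

\paragraph*{Fixed point index.}
We use the following standard facts~\cite{GD03}. Let $K$ be a convex polytope, $\Pi_K$ the nearest-point projection onto it, and $F:K\to K$ a continuous map. Every set $Z$ that is open and closed in the fixed point set of $F$ has an integer \emph{index}. It is the Brouwer degree at $0$ of $w\mapsto w-F(\Pi_K w)$ on a small neighborhood of $Z$ in the affine hull of $K$. The index is additive over disjoint unions, and the whole fixed point set has index $1$. If $(F_\lambda)_{\lambda\in[0,1]}$ is a homotopy and $Z$ is open and closed in $\{(\lambda,w):F_\lambda(w)=w\}$, then the index of the slice $Z_\lambda$ does not depend on $\lambda$.

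\section{Existence and Structure of Standard Divisions for Six Agents}\label{sec:structure}

All profiles in this section are tame. The \emph{public graph} of a division is the bipartite graph on the four public pieces and their fans, in which each piece is joined to its fans.

\begin{definition}
A division is \emph{standard} if the following hold.
\begin{description}
\item[(S1)] It is envy-free.
\item[(S2)] Every nonempty set $X$ of public pieces has at least $|X|+1$ fans in total.
\item[(S3)] If $P_5$ and $P_6$ lie in different components of the public graph, then the component of $P_1$ contains a fan of $P_2$ and a fan of $P_3$.
\end{description}
\end{definition}

By (S2), a component with $r$ pieces has at least $r+1$ agents. So there are at most two components. If there are two, each has exactly one more agent than pieces, and all six agents occur in the graph.

The three conditions remain true when further agents become fans of further pieces. Hence the set of pairs $(v,x)$ with $x$ standard for $v$ is closed. For a nonempty convex set $\Cs\subseteq\V$, let $\Ss$ be the set of these pairs with $v\in\Cs$. A \emph{part} is a subset of $\Ss$ that is both open and closed in $\Ss$.

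\subsection{Existence}

\begin{theorem}\label{thm:index}
Every part $\Ps$ has an integer $\ind(\Ps)$ with the following properties. It is additive over disjoint unions, and $\ind(\Ss)=1$. It does not change when $\Ps$ is restricted to a nonempty convex subset of $\Cs$. If $\ind(\Ps)\neq0$, then $\Ps$ contains a pair $(v,x)$ for every $v\in\Cs$.
\end{theorem}

\begin{proof}
Let $\Delta\subset\R^6$ be the standard simplex and $K=\Delta\times\Delta^6\times[0,1]$. A point of $K$ consists of the vector $\ell$ of lengths of the pieces of a division, a distribution $y_i$ over the pieces for each agent $i$, and a number $\theta$. Define the target demand
\[
\kappa(\theta)=\tfrac1{20}\,(21,\ 16,\ 16,\ 21,\ 21+4\theta,\ 25-4\theta).
\]
Its coordinates sum to $6$. The \emph{slack} of agent $i$ at $P_j$ is $\max_l v_i(P_l)-v_i(P_j)$. For $k\in\{5,6\}$, consider the paths from $P_1$ to $P_k$ in the complete bipartite graph between agents and public pieces. Let $g_k$ be the minimum, over these paths, of the largest slack on the path. Then $g_k\ge0$, with equality exactly when $P_1$ and $P_k$ are connected in the public graph. Define $F_v:K\to K$ by
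\[
\ell\mapsto\Pi_\Delta\Big(\ell+\kappa(\theta)-\sum_i y_i\Big),\qquad
y_i\mapsto\Pi_\Delta\big(y_i+(v_i(P_j))_{j}\big),\qquad
\theta\mapsto\Pi_{[0,1]}(\theta+g_5-g_6).
\]

We claim that the division at any fixed point is standard. For $y\in\Delta$, we have $\Pi_\Delta(y+g)=y$ exactly when $y$ is supported on the largest coordinates of $g$. So $y_i$ is supported on pieces of which $i$ is a fan. The vector $\kappa(\theta)-\sum_iy_i$ has coordinate sum zero. If it had a negative coordinate $j$, then $P_j$ would have length zero and also a fan. This is impossible, because some piece has positive length and hence positive value. Thus $\sum_iy_i=\kappa(\theta)$.

It follows that a set $X$ of pieces has at least $\sum_{P_j\in X}\kappa_j(\theta)$ fans. This sum always exceeds $|X|-1$, so Hall's theorem gives (S1). It exceeds $|X|$ for nonempty sets of public pieces, which gives (S2).

Suppose that $P_5$ and $P_6$ lie in different components. Then $P_1$ is connected to exactly one of them. If that is $P_6$, then $g_5>g_6$, which forces $\theta=1$. If it is $P_5$, then $\theta=0$. In both cases each of the $r\le3$ pieces in the component of $P_1$ has target $21/20$. The $r+1$ agents of this component therefore put mass $r+1-21r/20\ge17/20$ on the private pieces. Each private piece receives only $16/20$ in total, so they put mass on both. This gives (S3).

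Now fix $v\in\Cs$. The fixed points of $F_v$ whose division $x$ satisfies $(v,x)\in\Ps$ form an open and closed subset of the fixed point set. Let $\ind(\Ps)$ be its index. Homotopy invariance along a segment in $\Cs$ shows that this number does not depend on $v$. All the stated properties follow.
\end{proof}

\subsection{Regular divisions}

A \emph{split} is a pair $(A,k)$, where $A$ is a set of three agents and $k\in\{5,6\}$. We write $B$ for the other three agents and $k'$ for the other element of $\{5,6\}$. The \emph{$A$-pieces} are $P_1,P_k$, and the \emph{$B$-pieces} are $P_4,P_{k'}$. A standard division is \emph{exceptional} with this split if the components of its public graph are $A$ with the $A$-pieces and $B$ with the $B$-pieces. A standard division that is not exceptional for any split is \emph{regular}.

\begin{lemma}\label{lem:regular}
There is a bounded list of functions $\R\to\R^5$ of depth $2$ with the following property. Whenever a profile has a regular division at level $m$, some function in the list maps $m$ to an envy-free division.
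\end{lemma}

\begin{proof}
Let $x$ be regular at level $m$. There are boundedly many possible public graphs, so we may assume that we know the graph of $x$. For the moment, treat the right endpoint of $P_5$ and the left endpoint of $P_6$ as separate variables. Each public piece then has one free endpoint.

If agent $i$ is a fan of the public pieces $P_j$ and $P_l$, the equation $v_i(P_j)=v_i(P_l)$ determines $P_l$ from $P_j$, and $P_l$ grows when $P_j$ does. Following a spanning tree, all pieces of a component become functions of depth $1$ of any one of them, and they grow together. If the component contains both $P_5$ and $P_6$, the requirement that these two pieces meet determines all its pieces, by a function of depth $2$.

\textbf{Case 1: the graph is connected.}
Then all public pieces are determined. Let $u_i$ be agent $i$'s highest value for a public piece. The choices of $x_2$ that give an envy-free division form a nonempty compact set. At its smallest element, one of
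\[
v_i(P_2)-u_i,\qquad v_i(P_3)-u_i,\qquad v_i(P_2)-v_i(P_3)
\]
vanishes for some $i$, since otherwise the sets of fans would be locally constant in $x_2$. Each of these functions rises or falls in $x_2$. We put all their zeros on the list.

\textbf{Case 2: there are two components, and one of them contains $P_5$ and $P_6$.}
The pieces of that component are determined. Let $X$ be the other component, let $E$ be the set of all agents, and let $u_i$ be as above. Every agent is a fan of a public piece, and by (S1) both private pieces have fans. Hence
\begin{equation}\label{eq:tight}
\max_{i\in E}\big(v_i(x_1,x_2)-u_i\big)=0,\qquad
\max_{i\in E}\big(v_i(x_2,x_3)-u_i\big)=0 .
\end{equation}
Let the pieces of $X$ grow. Then $x_1$, $-x_3$ and all $u_i$ are nondecreasing, and $x_1$ or $-x_3$ rises. The first equation defines $x_2$, which is nondecreasing, and rises if $x_1$ does. So the left side of the second equation falls. Its zero determines $x$, by a function of depth $2$.

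\textbf{Case 3: $P_5$ and $P_6$ lie in different components.}
Since $x$ is regular, one component $X$ contains $P_1$, $P_4$ and one of $P_5,P_6$. Its pieces determine all public pieces. Let $E$ be the set of agents in $X$, and let $u_i$ be agent $i$'s highest value for a piece of $X$. Then \eqref{eq:tight} holds by (S3), and we conclude as in Case~2.
\end{proof}

\subsection{Exceptional divisions}

Fix a split $(A,k)$. A \emph{configuration} is a tuple $(x_1,x_3,x_4,x_5)\in\R^4$, that is, a choice of the public pieces. It is \emph{balanced} if
\[
\med_{a\in A}\big(v_a(P_1)-v_a(P_k)\big)=0
\qquad\text{and}\qquad
\med_{b\in B}\big(v_b(P_4)-v_b(P_{k'})\big)=0 .
\]
For any configuration, the envy of the two triples is
\begin{align*}
e_A&=\max_{a\in A}\big(\max\{v_a(P_4),v_a(P_{k'})\}-\max\{v_a(P_1),v_a(P_k)\}\big),\\
e_B&=\max_{b\in B}\big(\max\{v_b(P_1),v_b(P_k)\}-\max\{v_b(P_4),v_b(P_{k'})\}\big).
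\end{align*}
A configuration is \emph{strict} if it is balanced and $e_A,e_B<0$. An exceptional division with this split is strict, because each public piece has at least two fans in its own triple and none in the other.

Let $s=x_k-x_{k-1}$ be the signed length of $P_k$. At level $m$ there is exactly one balanced configuration for each $s$, and it is a function of depth $1$ of $(m,s)$. As $s$ increases, its $A$-pieces grow and its $B$-pieces shrink. So $e_A$ falls and $e_B$ rises. Let $s^-(m)$ and $s^+(m)$ be their respective zeros, which have depth $2$. The strict configurations at level $m$ are the balanced ones with $s^-(m)<s<s^+(m)$.

We say that the split is \emph{open at $m$} if $s^-(m)<s^+(m)$. Equivalently, some balanced configuration at level $m$ has $e_A\le0$ and $e_B\le0$, with at least one inequality strict.

\begin{lemma}\label{lem:rigid}
Suppose that $(A,k)$ is open at $m$.
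\begin{enumerate}
\item Every standard division at level $m$ with $s^-(m)<s<s^+(m)$ is exceptional with split $(A,k)$.
\item No other split is open at $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a configuration $y$ and a set $X$ of public pieces, let $\Gamma_y(X)$ be the set of agents for whom some piece of $X$ is best among the public pieces. Say that $y$ has \emph{surplus} if $|\Gamma_y(X)|\ge|X|+1$ for all nonempty $X$. Standard divisions have surplus by (S2). A strict configuration $z$ also has surplus, and moreover $|\Gamma_z(X)|\ge|X|+2$ if $X$ contains both an $A$-piece and a $B$-piece.

Let $z$ be strict, and let $y$ have surplus and the same level. Let $S$ be the set of public pieces that are strictly smaller in $y$ than in $z$, and let $\bar S$ be its complement. From $z$ to $y$, the best public value strictly drops for the agents in $\Gamma_y(S)$, and it does not drop for those in $\Gamma_z(\bar S)$. These two sets are therefore disjoint. As there are only six agents,
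\begin{equation}\label{eq:count}
\text{if $S\ne\emptyset$, then $\bar S$ consists only of $A$-pieces or only of $B$-pieces.}
\end{equation}

Suppose first that $y$ and $z$ have the same $x_5$. Then $P_5,P_6\in\bar S$, so $S=\emptyset$. Two agents of $A$ weakly prefer $P_1$ to $P_k$ in $z$. If $P_1$ were strictly larger in $y$, they would strictly prefer it in $y$. Every agent of $B$ also strictly prefers a $B$-piece to $P_k$ in $y$. This would give $|\Gamma_y(\{P_k\})|\le1$, a contradiction. The same argument applies to $P_4$, so $y=z$.

For part 1, apply this with $z$ the strict configuration that has the same $s$ as the given division. The division then has configuration $z$. So the fans of its $A$-pieces lie in $A$, and the fans of its $B$-pieces lie in $B$. By (S2) it is exceptional with split $(A,k)$.

For part 2, let $y$ be strict for some split. If $y$ and $z$ have the same $x_5$, then $y=z$, and a strict configuration determines its split. Otherwise $S$ is nonempty, and so is the set $S'$ of pieces that are strictly smaller in $z$ than in $y$. By \eqref{eq:count} in both directions, $S$ and $S'$ are complementary pairs, and both splits divide the public pieces into $S$ and $S'$. The triples $\Gamma_y(S)$ and $\Gamma_z(S')$ are disjoint, so $\Gamma_y(S)=\Gamma_z(S)$. Hence the splits are equal.
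\end{proof}

Next we place the exceptional divisions on a curve. Write $\tau(x)=x_3$ if $k=5$, and $\tau(x)=1-x_5$ if $k=6$.

\begin{lemma}\label{lem:curve}
There are configurations $z(t,m)$ of level $m$, given by a function of depth $1$, and a curve $c:\R\to\R^5$ of depth $2$, such that the following hold.
\begin{enumerate}
\item As $t$ increases, the $A$-pieces of $z(t,m)$ grow and its $B$-pieces shrink.
\item For each agent, the difference between her values for a given $A$-piece and a given $B$-piece of $z(t,m)$ rises or falls in $m$.
\item The configuration of $c(t)$ is balanced and equals $z(t,c_4(t))$.
\item Every exceptional division $x$ with split $(A,k)$ equals $c(\tau(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
An exceptional division is balanced. By (S3) it satisfies \eqref{eq:tight} with $E=A$ and $u_a=\max\{v_a(P_1),v_a(P_k)\}$. We show that these four equations have a unique solution $c(t)$ with $\tau=t$. This gives part 4, and parts 1--3 can be read off from the construction.

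\textbf{The case $k=5$.}
Let $z(t,m)$ be the balanced configuration with $x_3=t$ and $x_4=m$. Here $P_4$ determines $P_6$ by the balance of $B$, and then $P_5$ determines $P_1$ by the balance of $A$. As $t$ increases, $P_4,P_6$ shrink and $P_5,P_1$ grow. As $m$ increases, the opposite happens. For fixed $t$, the first equation of \eqref{eq:tight} therefore defines an $x_2$ that falls in $m$. The left side of the second equation then rises in $m$, and its zero is $c_4(t)$.

\textbf{The case $k=6$.}
Put $c_5(t)=1-t$. The balance of $A$ defines $c_1(t)$, and \eqref{eq:tight} then defines $c_2(t)$ and $c_3(t)$. The functions $c_1$, $u_a$, $c_2$ and $c_3$ all rise. The balance of $B$ defines $c_4(t)$. Here $c$ even has depth $1$. Let $z(t,m)=(c_1(t),c_3(t),m,c_5(t))$. As $m$ increases, the $A$-pieces stay fixed, $P_4$ grows and $P_5$ shrinks.
\end{proof}

By part 1, the functions $e_A(z(t,m))$ and $e_B(z(t,m))$ have unique zeros in $t$. Call them $t^-(m)$ and $t^+(m)$, respectively. Let $M(t)$ be the set of levels $m$ at which some agent is indifferent between an $A$-piece and a $B$-piece of $z(t,m)$. By part 2, $M(t)$ has at most $24$ elements, each given by a function of depth $2$. If $t=t^-(m)$ or $t=t^+(m)$, then $m\in M(t)$.

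\begin{definition}
Let $x$ be a standard division such that the split is open at $x_4$. Its \emph{height} is
\[
f(x)=\begin{cases}
t^-(x_4)&\text{if } s\le s^-(x_4),\\
\tau(x)&\text{if } s^-(x_4)<s<s^+(x_4),\\
t^+(x_4)&\text{if } s\ge s^+(x_4).
\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:height}
Where it is defined, the height is jointly continuous in the profile and the division. If $f(x)=t$, then either $x$ is exceptional with split $(A,k)$ and $x=c(t)$, or $x$ is regular and $x_4\in M(t)$.
\end{lemma}

\begin{proof}
In the middle case of the definition, $x$ is exceptional and $x=c(\tau(x))$, by Lemmas~\ref{lem:rigid} and~\ref{lem:curve}. In the other two cases $x_4\in M(f(x))$. Moreover $x$ is then regular, since an exceptional division at this level would have split $(A,k)$ by Lemma~\ref{lem:rigid}, and would be strict.

The first and last cases describe disjoint closed subsets of the domain, and all three formulas are continuous. It remains to consider a limit $(v,x)$ of pairs from the middle case that has $s=s^+(x_4)$; the case $s=s^-(x_4)$ is the same. By continuity $x=c(t)$ with $t=\tau(x)$. So the configuration of $x$ is balanced and equals $z(t,x_4)$. Since $s=s^+(x_4)$, it has $e_B=0$. Thus $t^+(x_4)=t$, and the two formulas agree.
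\end{proof}

\subsection{Enclosing the crossings of a level}

The height is useful only over a range of levels on which the split is known to be open. The next lemma provides such ranges, and it makes them long enough that no exceptional division lies at their ends.

\begin{lemma}\label{lem:boxes}
Suppose that the split is open at $m$. By a bounded number of comparisons and evaluations of functions of depth $2$, one can find a set $\Theta\subset\R$ of bounded size and, for each component $T$ of $\R\setminus\Theta$, levels $l_T\le m\le r_T$ such that:
\begin{enumerate}
\item the split is open at every level in $[l_T,r_T]$;
\item for no $t\in T$ is $c(t)$ strict with $c_4(t)\in\{l_T,r_T\}$;
\item $l_T=m=r_T$ if $T$ is an infinite ray.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof for $k=5$]
The balanced configurations are exactly the $z(t,\mu)$, and such a configuration is strict if and only if $t^-(\mu)<t<t^+(\mu)$. Both $t^-$ and $t^+$ rise. Let $\Theta=\{t^-(m),t^+(m)\}$. For the two rays put $l_T=r_T=m$, which satisfies parts 1--3. For the middle interval define $l_T<m<r_T$ by
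\[
t^+(l_T)=t^-(m),\qquad t^-(r_T)=t^+(m).
\]
These levels are the zeros in $\mu$ of $e_B(z(t^-(m),\mu))$ and $e_A(z(t^+(m),\mu))$, so they have depth $2$.

For $\mu\in[m,r_T]$ we have $t^-(\mu)\le t^+(m)\le t^+(\mu)$, and the two inequalities are not both tight. So the split is open at $\mu$. A strict $c(t)$ at level $r_T$ has $t>t^-(r_T)=t^+(m)$, so $t\notin T$. The argument for $[l_T,m]$ is symmetric.
\end{proof}

\begin{proof}[Proof for $k=6$]
We identify a balanced configuration with the point $(p,q)=(x_3,x_5)$ of the plane. Its level $\varphi(p,q)$ has depth $1$ and rises in both variables. So $p$ falls as a function of $q$ along each level curve. The $A$-pieces depend only on $q$, and they shrink as $q$ increases.

\textbf{Thresholds.}
Let $o_i(q)$ be agent $i$'s highest value for an $A$-piece, which falls in $q$. Put $\psi_i(p,\mu)=v_i(p,\mu)-o_i(q)$, where $q$ is defined by $\varphi(p,q)=\mu$. This function has depth $1$, falls in $p$ and rises in $\mu$. So its zero $\mu=\alpha_i(p)$ rises. Likewise the zero $\mu=\beta_i(q)$ of $v_i(\mu,q)-o_i(q)$ rises, and it has depth $1$.

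Agent $i$ strictly prefers $P_4$ to both $A$-pieces exactly when $\varphi>\alpha_i(p)$. She strictly prefers $P_5$ to both exactly when $\varphi<\beta_i(q)$. With $\alpha=\min_{a\in A}\alpha_a$ and $\beta=\max_{a\in A}\beta_a$, we get
\begin{equation}\label{eq:thr}
\begin{aligned}
e_A<0&\iff \beta(q)<\varphi<\alpha(p),\\
e_B<0&\iff \text{each $b\in B$ has }\varphi>\alpha_b(p)\text{ or }\varphi<\beta_b(q).
\end{aligned}
\end{equation}
The same equivalences hold with weak inequalities throughout. At a strict point, the balance of $B$ implies that at least two agents $b\in B$ have $\varphi>\alpha_b(p)$, and at least two have $\varphi<\beta_b(q)$.

\textbf{Arcs.}
An \emph{arc} is a nonempty open interval of a level curve $\varphi=\mu$ that consists of strict points. Its endpoints are $(p_2,q_1)$ and $(p_1,q_2)$ with $p_1<p_2$ and $q_1<q_2$. It lies in the open rectangle $R=(p_1,p_2)\times(q_1,q_2)$. All points of $R$ have level below $\hat\mu=\varphi(p_2,q_2)$, and $\hat\mu>\mu$.

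Let $B'$ be the set of $b\in B$ that have $\varphi>\alpha_b(p)$ on the entire arc. Passing to the endpoints gives $\beta(q_2)\le\mu$, and $\alpha_b(p_2)\le\mu$ for $b\in B'$. Consequently,
\begin{equation}\label{eq:safe}
\text{points of $\overline R$ above level $\mu$ have $\varphi>\beta(q)$, and $\varphi>\alpha_b(p)$ for all $b\in B'$.}
\end{equation}
We treat two types of arcs.

\emph{Type I: either $B'=B$, or $B\setminus B'=\{b\}$ and $\alpha(p_2)\le\beta_b(q_1)$.}
Put $r=\min\{\hat\mu,\alpha(p_2)\}$, so that $r>\mu$. No strict point of $R$ has level $r$, because such a point has $\varphi<\hat\mu$ and $\varphi<\alpha(p)<\alpha(p_2)$.

For $\mu'\in(\mu,r]$, consider the point $(p_2,q)$ of level $\mu'$. It has $q_1<q\le q_2$. By \eqref{eq:safe} and $\mu'\le\alpha(p_2)$, it has $e_A\le0$. It also has $e_B<0$: the agents of $B'$ are covered by \eqref{eq:safe}, and a remaining agent $b$ has $\mu'\le\alpha(p_2)\le\beta_b(q_1)<\beta_b(q)$. So the split is open on $[\mu,r]$.

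\emph{Type II: $B\setminus B'=\{b\}$, $\varphi<\beta_b(q)$ on the arc, and $\beta_b(q_2)\le\alpha(p_1)$.}
Put $r=\min\{\hat\mu,\beta_b(q_2)\}$, so that $r>\mu$. For $\mu'\in(\mu,r]$, consider the point $(p,q_2)$ of level $\mu'$. It has $p_1<p\le p_2$. By \eqref{eq:safe} and $\mu'\le\beta_b(q_2)$, it has $e_B\le0$. By \eqref{eq:safe} and $\mu'\le\beta_b(q_2)\le\alpha(p_1)<\alpha(p)$, it has $e_A<0$. So the split is open on $[\mu,r]$.

This time $R$ may contain strict points of level $r$. If it does, they form an arc, and $r=\beta_b(q_2)$. On this arc $\varphi>\beta_b(q)$, so \eqref{eq:thr} forces $\varphi>\alpha_b(p)$. Together with \eqref{eq:safe}, this shows that the new arc has Type I. We call it the \emph{successor} of the original arc.

\textbf{The right ends.}
The strict points at level $m$ form an arc. Cut it at all points where $\alpha_i(p)=m$, $\beta_i(q)=m$ or $\alpha_i(p)=\beta_j(q)$, for any agents $i,j$. Along the level curve, these points are the zeros of $\psi_i(p,m)$, $\beta_i(q)-m$ and $\psi_i(p,\beta_j(q))$. Each of these is a rising function of $q$ of depth $1$. So there are boundedly many cut points, and they have depth $2$.

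On each resulting subarc we have $|B'|\ge2$. If $B\setminus B'=\{b\}$, then $\varphi<\beta_b(q)$ on the subarc, and $\alpha(p)-\beta_b(q)$ has constant sign there. A negative sign gives Type~I, and a positive sign gives Type~II. The rectangles of the subarcs are disjoint.

We assign a level $r(t)\ge m$ to each $t$, according to the position of the point $(c_3(t),c_5(t))$.
\begin{itemize}
\item If it lies in the rectangle of a successor, take the number $r$ of that successor.
\item Otherwise, if it lies in the rectangle of a subarc, take the number $r$ of that subarc.
\item Otherwise, take $r(t)=m$.
\end{itemize}
In every case the split is open on $[m,r(t)]$. Moreover $c(t)$ is not a strict point of level $r(t)$, unless it is one of the cut points.

Put into $\Theta$ every $t$ for which $c_3(t)$ or $c_5(t)$ equals the corresponding coordinate of an endpoint of a subarc or successor. Since $c_3$ rises, $c_5$ falls and both have depth $1$, these are boundedly many numbers, each of depth $2$. On every component of $\R\setminus\Theta$ the function $r(t)$ is constant, and $c(t)$ is not a cut point. On the two rays $r(t)=m$.

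\textbf{The left ends.}
The substitution $(p,\varphi,q)\mapsto(-q,-\varphi,-p)$ exchanges the roles of the $\alpha_i$ and the $\beta_i$. It preserves \eqref{eq:thr}, the statement about two agents that follows it, and the set of cut points. The same argument therefore gives levels $l(t)\le m$ and a second set of parameters, which we add to $\Theta$. Finally, let $l_T$ and $r_T$ be the values of $l(t)$ and $r(t)$ on $T$.
\end{proof}

\section{An Efficient Algorithm for Six Monotone Agents}\label{sec:algo}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that finds a connected $\eps$-envy-free allocation for six agents with monotone $1$-Lipschitz valuations using $O(\log^3(1/\eps))$ value queries. In the computational model it runs in polynomial time.
\end{theorem}

\subsection{Preprocessing}

Let $N$ be the smallest power of two with $N\ge6/\eps$. For multiples $a\le b$ of $1/N$ in $[0,1]$, put
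\[
v_i^*(a,b)=\frac{\lfloor Nv_i(a,b)\rfloor}{N}+\frac{b-a}{N}.
\]
Cut the grid squares along their diagonals parallel to $a=b$, and interpolate linearly on the triangles, as in~\cite{HR25}. Extending an interval by one grid step increases $v_i^*$ by an amount in $[1/N^2,2/N]$. So the slopes on each triangle are within the bounds required for tameness. For $b<a$ in $[0,1]$, put $v_i^*(a,b)=-v_i^*(b,a)$. For general $a,b$, with nearest points $\bar a,\bar b$ in $[0,1]$, put
\[
v_i^*(a,b)=v_i^*(\bar a,\bar b)+(b-\bar b)-(a-\bar a).
\]
Then $v^*\in\V$.

On subintervals of the cake we have $|v_i^*-v_i|\le3/N$: the error is at most $1/N$ at grid points, and interpolation adds at most $2/N$. An envy-free division for $v^*$ is thus $\eps$-envy-free for the original valuations, and our goal is to find one.

A \emph{probe} is an evaluation of some $v_i^*$ at one point. It costs at most three value queries. A tame profile is \emph{consistent} if it agrees with all probes made so far. From now on $\Cs$ is the set of consistent profiles, which is convex and contains $v^*$.

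A rational number is \emph{short} if its numerator and denominator have absolute value at most $N^{O(1)}$. Each $v_i^*$ is affine on the polygons of a finite subdivision of the plane. Each polygon has a bounded number of sides, and all coefficients involved are short.

\subsection{The Algorithm}

We use two tests. If a test finds an envy-free division, the algorithm outputs it and stops.
\begin{description}
\item[Level test at $m$:] Evaluate at $m$ the functions of Lemma~\ref{lem:regular}. Check whether any result is an envy-free division.
\item[Height test at $t$, for a given split:] Check whether $c(t)$ is an envy-free division. Then run the level test at every element of $M(t)$.
\end{description}
Let $Q=N^{O(1)}$ be the number from Lemma~\ref{lem:witness} below. The \emph{pivot} of a closed interval $J$ is its midpoint if $J$ has length at least $Q^{-2}$. Otherwise it is the rational in $J$ with denominator at most $Q$. There is at most one such rational, and we will see that it exists whenever it is needed.

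\begin{enumerate}
\item Set $\Ps:=\Ss$ and $J:=[0,1]$.
\item Repeat:
\begin{enumerate}
\item Let $m$ be the pivot of $J$. Run the level test at $m$.
\item If some split is open at $m$, apply Lemma~\ref{lem:boxes} to it. Run the height test at every element of $\Theta$, and the level test at all $l_T$ and $r_T$. For each $T$ with $l_T<m<r_T$, define the \emph{box}
\[
\Ks_T=\{(v,x)\in\Ss:\ l_T\le x_4\le r_T,\ f(x)\in\overline T\}.
\]
If $\ind(\Ps\cap\Ks_T)\ne0$ for some $T$, set $\Ps:=\Ps\cap\Ks_T$ and $J:=\overline T$, and go to Step~3 with this split. Otherwise remove all boxes from $\Ps$.
\item Replace $\Ps$ by one of $\Ps\cap\{x_4<m\}$ and $\Ps\cap\{x_4>m\}$ that has nonzero index. Replace $J$ by its closed subinterval on the same side of $m$.
\end{enumerate}
\item Repeat:
\begin{enumerate}
\item Let $t$ be the pivot of $J$. Run the height test at $t$.
\item Replace $\Ps$ by one of $\Ps\cap\{f<t\}$ and $\Ps\cap\{f>t\}$ that has nonzero index. Replace $J$ by its closed subinterval on the same side of $t$.
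\end{enumerate}
\end{enumerate}
An index can be computed from any consistent profile, so it requires no queries.

\subsection{Implementation using value queries}

The functions of Section~\ref{sec:structure} can be evaluated exactly. We use the standard method of searching for a rational of known size~\cite{Pap79}.

\begin{lemma}\label{lem:eval}
Fix a function of depth $d$. At short arguments, its value under $v^*$ is short and can be computed with $O(\log^dN)$ probes. After this computation, the function has that same value at these arguments under every consistent profile.
\end{lemma}

\begin{proof}
Introduce a variable for each intermediate quantity in the definition of the function. Whenever a zero of some $h$ is taken, include the intermediate quantities of $h$ at that zero. There are boundedly many variables, and their defining equations have exactly one solution. For each evaluation of $v^*$, fix a polygon of the subdivision that contains the evaluated point. For each maximum or minimum, fix an argument that attains it. With these choices the equations become linear. Together with the inequalities that express the choices, they define a polyhedron with short coefficients that consists of a single point. By Cramer's rule this point is short.

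The other claims follow by induction on $d$, and they are clear for $d=0$. Suppose that we need the zero of a function $h$ of depth $d-1$. Its numerator and denominator are at most $2^D$ in absolute value, for a known $D=O(\log N)$. Bisect $[-2^D,2^D]$ until the interval is shorter than $2^{-2D}$, and recover the zero by continued fractions. Finally, evaluate $h$ at the zero. This takes $O(\log N)$ evaluations of $h$ at short arguments. By induction, the last evaluation shows that $h$ vanishes at this point under every consistent profile.
\end{proof}

Each iteration of Step~2 or Step~3 makes a bounded number of evaluations of depth at most $2$. It therefore uses $O(\log^2N)$ probes, provided its pivot is short. Every number it computes, and the outcome of every comparison it makes, is the same for all consistent profiles. In particular the output of Lemma~\ref{lem:boxes} is valid for all of them. By Lemmas~\ref{lem:regular} and~\ref{lem:height}, we also have the following.
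\begin{description}
\item[(T1)] After an unsuccessful level test at $m$, no consistent profile has a regular division at level $m$.
\item[(T2)] After an unsuccessful height test at $t$, no consistent profile has a standard division of height $t$ for that split.
\end{description}

\subsection{Proof of Correctness}

We maintain the following invariant. The set $\Ps$ is a part of nonzero index, and $J$ contains the levels (in Step~2) or the heights (in Step~3) of all its members. By Theorem~\ref{thm:index} this holds initially, and it is not affected when probes shrink $\Cs$. The next lemma and the additivity of the index show that Step~2 preserves it.

\begin{lemma}
If all tests in an iteration of Step~2 are unsuccessful, then the boxes are pairwise disjoint parts, and every member of $\Ss$ at level $m$ lies in a box.
\end{lemma}

\begin{proof}
By (T1), all members of $\Ss$ at level $m$ are exceptional. If no split is open at $m$, there are none. Otherwise exactly one split is open at $m$, by Lemma~\ref{lem:rigid}. By (T2), no member of $\Ss$ has its height in $\Theta$.

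Consider a box $\Ks_T$. The split is open on $[l_T,r_T]$ for every consistent profile. So $f$ is defined and continuous on the closed set $\Ss\cap\{l_T\le x_4\le r_T\}$, and $\Ks_T$ is closed. The heights of its members avoid $\Theta$, so they lie in the open interval $T$. This also shows that different boxes are disjoint.

Suppose that a member of $\Ks_T$ has level $l_T$ or $r_T$. It is not regular, by (T1). By Lemma~\ref{lem:height}, it is then a strict $c(t)$ with $t\in T$. This contradicts part~2 of Lemma~\ref{lem:boxes}. So $\Ks_T$ is also described by $l_T<x_4<r_T$ and $f\in T$, and it is open in $\Ss$.

Finally, a member of $\Ss$ at level $m$ is a strict $c(t)$ of height $t$, where $t$ lies in some component $T$ of $\R\setminus\Theta$. Part~2 of Lemma~\ref{lem:boxes} gives $l_T\neq m\neq r_T$. So this member lies in the box $\Ks_T$.
\end{proof}

In Step~3 the height is continuous on $\Ps$, and by (T2) it avoids $t$. The two sets in Step~3(b) are therefore parts whose union is $\Ps$, and the invariant is preserved there as well. It remains to bound the number of iterations.

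\begin{lemma}\label{lem:witness}
There is a number $Q=N^{O(1)}$, depending only on $N$, with the following property. Every part of nonzero index contains a pair $(v^*,x)$ such that $x_4$ is a rational with denominator at most $Q$, and so is $f(x)$ if it is defined.
\end{lemma}

\begin{proof}
Choose a polygon of the subdivision for each of the $36$ values $v_i^*(P_j)$. Choose also a fan relation between agents and pieces that satisfies (S1)--(S3). The divisions that lie in these polygons and have at least these fans form a polytope with short coefficients. The set of standard divisions of $v^*$ is the union of these polytopes.

By Theorem~\ref{thm:index}, the part meets one of them. A polytope is connected, so the part contains all of it, including a vertex $x$. This vertex is short by Cramer's rule. Its height is $\tau(x)$ or $t^\pm(x_4)$, which is short by Lemma~\ref{lem:eval}.
\end{proof}

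By the invariant and Lemma~\ref{lem:witness}, the pivot always exists. In each of the two loops, $J$ starts with short endpoints. So it becomes shorter than $Q^{-2}$ after $O(\log N)$ iterations, and all pivots are short. In the following iteration, the pivot is the only rational in $J$ with denominator at most $Q$. By Lemma~\ref{lem:witness}, no part on either side of it can have nonzero index. That iteration therefore cannot reach Step~2(c) or Step~3(b).

Thus the algorithm either stops in Step~2, or moves to Step~3 and stops there. It stops only with a division that is envy-free for $v^*$. It runs for $O(\log N)$ iterations with $O(\log^2N)$ probes each. This proves the query bound in Theorem~\ref{thm:main}.

\subsection{Running time}

Apart from the indices, the algorithm only does arithmetic on short numbers. To compute an index we construct a consistent profile with a small description, using McShane's extension formula~\cite{McS34}. Put $\rho(y)=\max\{2y,\,y/N\}$ and
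\[
\hat v_i(a,b)=\min\Big\{\rho(b-a),\ \min_{(a',b')}\big(v_i^*(a',b')+\rho(a'-a)+\rho(b-b')\big)\Big\},
\]
where $(a',b')$ ranges over the points at which $v_i^*$ has been probed. Every term has the slopes required for tameness, and every term is at least $v_i^*(a,b)$. Hence $\hat v_i$ vanishes on the diagonal and agrees with the probes. So $\hat v$ is tame and consistent.

The profile $\hat v$ is piecewise affine with $\poly(\log N)$ pieces and short coefficients. The same is then true of the map $G(w)=w-F_{\hat v}(\Pi_Kw)$ from the proof of Theorem~\ref{thm:index}, which acts on a space of the constant dimension $36$. In polynomial time we can list polyhedral cells, with disjoint interiors, on which $G$ is affine.

In fixed coordinates, let $\zeta=(\delta,\delta^2,\dots,\delta^{36})$. For all small $\delta>0$, this point avoids the images of the cell boundaries and of the cells on which $G$ is singular. For each other cell, we solve $G(w)=\zeta$ symbolically and decide whether the solution lies in the cell for small $\delta$. If it does, its limit as $\delta\to0$ is a fixed point of $F_{\hat v}$, with some division $x$. By the definition of the degree, the index of a part is the sum of the signs of $\det G'$ over those cells for which $(\hat v,x)$ lies in the part.

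Membership in the parts used by the algorithm is decided by $O(\log N)$ comparisons of levels and heights with stored numbers. Heights under $\hat v$ are computed as in Lemma~\ref{lem:eval}, whose proof applies equally to $\hat v$. So each index takes time $\poly(\log N)$. This completes the proof of Theorem~\ref{thm:main}.

\section{An Efficient Algorithm in the Robertson-Webb Model}\label{sec:RW}

In this model~\cite{WS07} each valuation is a nonatomic probability measure on $[0,1]$, and no Lipschitz bound is given. Besides value queries there are \emph{cut queries}. Given $a$ and a target value, agent $i$ returns some $b$ for which $v_i(a,b)$ equals the target, or reports that there is none.

\begin{theorem}\label{thm:RW}
For six agents with additive valuations, a connected $\eps$-envy-free allocation can be found deterministically with $O(\log^3(1/\eps))$ value and cut queries.
\end{theorem}

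\begin{proof}
We change coordinates on the cake. Let $H=6\lceil\log_2(4/\eps)\rceil$, and call the multiples of $2^{-H}$ in $[0,1]$ the \emph{coarse grid}. Define a nondecreasing map $\xi$ from this grid to the cake, starting with $\xi(0)=0$ and $\xi(1)=1$. For a dyadic interval $[y,y']$ of length $2^{-h}$ with $h<H$, let $\xi$ send its midpoint to a point that halves $[\xi(y),\xi(y')]$ for agent $1+(h\bmod6)$. Given $\xi(y)$ and $\xi(y')$, this takes two queries. We compute values of $\xi$ only when they are needed, and we store them. Every coarse cell maps to an interval worth at most $2^{-H/6}\le\eps/4$ to each agent.

Let $v_i'$ be the additive valuation that has constant density on each coarse cell and gives the cell the value $v_i$ of its image. It is $2^H$-Lipschitz. Apply Theorem~\ref{thm:main} to the valuations $2^{-H}v_i'$ with accuracy $2^{-H}\eps/2$. Then $N\ge2^H$ and $\log N=O(\log(1/\eps))$, and the result is $\eps/2$-envy-free for $v'$. Round its cuts down to the coarse grid and apply $\xi$. This changes the value of each piece by at most $\eps/4$, so we obtain an $\eps$-envy-free allocation of the original cake.

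It remains to count queries. Say that a number in $[0,1]$ is \emph{located} if $\xi$ is known at the number itself, or at both ends of a coarse cell containing it. Numbers outside $[0,1]$ count as located. A probe at two located endpoints costs $O(1)$ queries. Any number can be located with $O(H)$ queries, so a basic function costs $O(H)$ queries.

Now consider the search in Lemma~\ref{lem:eval} for a zero of a basic function. Only one endpoint varies during the bisection. The other endpoints, and the final zero, are each located once. The varying endpoint runs through the midpoints of nested dyadic intervals, so each new midpoint is located with $O(1)$ further queries. A function of depth $1$ therefore costs $O(\log N)$ queries, and a function of depth $2$ costs $O(\log^2N)$. The algorithm evaluates $O(\log N)$ such functions.
\end{proof}

\end{document}
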